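\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\title{Transcendental degree growth for \\ differential-delay equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate exactly the degrees of the iterates for a family of
differential-delay equations of order two, which contains the delay
Painlev\'e equation of Quispel, Capel and Sahadevan. We determine the
members for which the exponential of the algebraic entropy is a
transcendental number. Such a value is impossible at order two without
derivatives, and one first derivative, entering linearly, is enough to
produce it.
\end{abstract}

\section{Introduction}

The algebraic entropy of a rational map is the exponential rate of
growth of the degrees of its iterates~\cite{BeVi99}, and its vanishing
serves as a criterion of integrability. Bellon and Viallet conjectured
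that it is the logarithm of an algebraic integer. This holds for
birational maps of the plane, hence for autonomous birational
recurrences of order two. By a theorem of Diller and Favre, the
exponential of the entropy is then an algebraic integer whose other
conjugates lie in the closed unit disc~\cite{DiFa01,BlCa16}. The
conjecture fails from dimension three on~\cite{BDJK24}, by a
construction which builds on the non-invertible examples
of~\cite{BDJ20}.

The notion was carried over to semi-discrete equations
in~\cite{DeVi12}, and to differential-delay equations by
Viallet~\cite{Vi14}, who examined
\begin{equation}
\label{const}
a\,u(t)-b\,\dot u(t)=u(t)\,\big[\,u(t+1)-\lambda\,u(t-1)\,\big].
\end{equation}
For $\lambda=1$ this is the delay Painlev\'e equation
of~\cite{QuCaSa92}. Viallet found quadratic growth in that case, by
fitting the first degrees and assuming that the observed factorisations
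persist. A recurrence for the factors followed in~\cite{Vi15}. He
obtained the entropy $\log 2$ for generic $\lambda$, and a smaller
positive value for $\lambda=-1$. The equation with $\lambda=1$ has also
been studied by Nevanlinna theory~\cite{HaKo17}, and Stokes proved that
its zeros of any multiplicity are confined~\cite{St20}. As far as we
know, all entropies reported for such equations are logarithms of
algebraic integers.

We let $\lambda$ depend on the unknown function, and consider
\begin{equation}
\label{family}
a\,u(t)-b\,\dot u(t)=u(t)\,\big[\,u(t+1)-\Lambda(u(t))\,u(t-1)\,\big],
\end{equation}
where $a$ and $b\neq0$ are complex constants. We assume throughout that
$\Lambda$ is a rational function of degree $d\geq0$ with only simple
poles, that it is finite at $0$ and $\infty$, and that
\begin{equation}
\label{hyp}
\Lambda(0)=\nu\neq0,\qquad
\Lambda(u)=\lambda+O(u^{-2})\quad(u\to\infty),\qquad \lambda\neq0 .
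\end{equation}
When $d>0$ we also assume that $\lambda$ is not a root of unity other
than $1$. Equation (\ref{const}) is the case $d=0$, with
$\nu=\lambda$ an arbitrary non-zero number.

The entropy is the one defined in~\cite{Vi14}. One treats the
$u_n(t)=u(t+n)$ as the terms of a sequence, and starts from
\begin{equation*}
u_1=x_1/x_3,\qquad u_0=x_2/x_3,
\end{equation*}
where $x_1,x_2,x_3$ and all their derivatives are independent variables
of weight $1$. The point $[u_{n+1},u_n,1]$ is represented by three
homogeneous polynomials in these variables without a common factor.
Their weight is $w_n$. The sequence $\{w_n\}$ is submultiplicative, and
we set
\begin{equation*}
\epsilon=\lim_{n\to\infty}\frac1n\log w_n,\qquad
\delta=e^{\epsilon},\qquad g(s)=\sum_{n\geq0}w_n s^n .
\end{equation*}
Thus $1/\delta$ is the radius of convergence of $g$.

We obtain $g$ for all the equations (\ref{family}). It turns out that
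{\em $\delta$ is transcendental exactly when $\lambda=1$ and $\nu$ is a
negative integer}. The order two is the lowest possible, since at order
one the recurrences of~\cite{Vi14} are homographic and all weights
equal $1$. We also get the entropy of (\ref{const}) for every
$\lambda$, and find infinitely many exceptional values besides
$\pm1$.

The idea of extracting degrees from singularity patterns, by counting
the preimages of different values, is due to Halburd~\cite{Ha17}. It
was applied to unconfined singularities in~\cite{RGWMS18}, and made
rigorous for lattice equations by Mase~\cite{Ma26}. We combine it with
the tracking of irreducible factors of~\cite{Vi14,Vi15}, and with
localisation arguments of the kind used for coprimeness
in~\cite{KaMaTo14}. As in~\cite{BDJ20,BDJK24}, transcendence comes from
a power series equation for $\delta$. The series has a different origin
here, and its values are covered by classical theorems.

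\section{An example with a theta function}

Take $\Lambda(u)=(u^2-1)/(u^2+1)$, that is to say
\begin{equation}
\label{example}
u(t+1)=\frac{u(t)^2-1}{u(t)^2+1}\;u(t-1)+a-b\,\frac{\dot u(t)}{u(t)} .
\end{equation}
With a prime denoting the derivative, the corresponding map sends
$[x_1,x_2,x_3]$ to $[y_1,y_2,y_3]$, where
\begin{align*}
y_1&=x_1x_2\,(x_1^2-x_3^2)+(x_1^2+x_3^2)\,
     \big(a\,x_1x_3-b\,(x_1'x_3-x_1x_3')\big),\\
y_2&=x_1^2\,(x_1^2+x_3^2),\qquad y_3=x_1x_3\,(x_1^2+x_3^2).
\end{align*}
We will prove that, for all $a$ and all $b\neq0$,
\begin{equation}
\label{gtheta}
g(s)=\frac{\theta(s)-1-s}{(1-2s)\,\theta(s)-(1-s)},\qquad
\theta(s)=\sum_{j\in\mathbb Z}s^{j^2}.
\end{equation}
Expanding this expression gives
\begin{equation*}
\{w_n\}=1,\,4,\,16,\,64,\,252,\,992,\,3904,\,15368,\,60496,\,238140,\,\dots
\end{equation*}
The growth rate $\delta\simeq3.9364$ is the largest real root of
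\begin{equation}
\label{deltatheta}
\sum_{j\in\mathbb Z}\delta^{-j^2}=\frac{\delta-1}{\delta-2},
\end{equation}
and it is transcendental.

Formula (\ref{gtheta}) is a case of a general one. Define a sequence of
numbers by $r_{-1}=r_0=0$ and, for $k\geq0$,
\begin{equation}
\label{res}
r_{k+1}=\begin{cases}
\lambda\,r_{k-1}+1&\text{if } r_k\neq0,\\
\nu\,r_{k-1}-1&\text{if } r_k=0.
\end{cases}
\end{equation}
These will be the residues of the iterates which follow a zero of $u$.
Let $K$ be the first $k\geq1$ with $r_k=r_{k+1}=0$, and put $K=\infty$
if there is none. Set
\begin{equation*}
S=\{\,k\in\mathbb Z:\ 0\leq k\leq K,\ r_k=0\,\},\qquad
E(s)=\sum_{k\in S}s^k .
\end{equation*}

\medskip\noindent{\bf Theorem 1}: {\em The generating function of the
weights of (\ref{family}) is
\begin{equation}
\label{main}
g(s)=\frac{2E(s)-1}{\big(2-(d+2)s\big)\,E(s)-1+s^{K+1}},
\end{equation}
where the term $s^{K+1}$ is omitted if $K=\infty$.}
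\medskip

For (\ref{example}) we have $d=2$, $\lambda=1$ and $\nu=-1$, and the
sequence $r_0,r_1,\dots$ reads
\begin{equation*}
{\bf 0},\,-1,\,1,\,{\bf 0},\,-2,\,1,\,-1,\,2,\,{\bf 0},\,
-3,\,1,\,-2,\,2,\,-1,\,3,\,{\bf 0},\,\dots
\end{equation*}
Between two zeros, one subsequence climbs from a negative integer to
$0$, while the other one counts the steps. These stretches are the
sequences of residues which Stokes found after a multiple zero, in the
case $\Lambda=1$~\cite{St20}. There the pattern ends with the stretch.
Here the factor $\nu=-1$ turns the count into the starting point of a
longer stretch, and the zeros recur at $k=j^2-1$ for all $j\geq1$.

\section{Following the factors}

This section proves Theorem 1. Rescaling $u$ by $b$ changes neither the
weights nor $d,\lambda,\nu$. We therefore take $b=1$, so that
\begin{equation}
\label{rec}
u_{n+1}=\Lambda(u_n)\,u_{n-1}+a-\frac{u_n'}{u_n}.
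\end{equation}

Let $\mathcal R$ be the ring of complex polynomials in $x_1,x_2,x_3$
and their derivatives, and $L$ its field of fractions. By a {\em prime}
we mean an irreducible homogeneous element of $\mathcal R$, up to a
constant. Each $u_n$ is a quotient of two coprime homogeneous
polynomials of the same weight, say $D_n$. We will follow each prime
along the iteration.

\medskip\noindent{\bf Expansion at a prime}: Let $F$ be a prime,
$\mathcal O_F\subset L$ its local ring, and $k_F$ its residue field.
The polynomial $F$ does not divide $F'$. Indeed, if $\xi$ is a variable
of highest order in $F$, then $\xi'$ does not occur in $F$, and its
coefficient in $F'$ is $\partial F/\partial\xi$, which is non-zero and
of smaller weight than $F$. The Taylor map
\begin{equation*}
\mathcal O_F\longrightarrow k_F[[\tau]],\qquad
f\longmapsto\sum_{j\geq0}\big(f^{(j)}\bmod F\big)\,\frac{\tau^j}{j!}
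\end{equation*}
is a ring homomorphism which turns the derivative into $d/d\tau$. It
sends units to series of order $0$, and $F$ to a series of order $1$.
It therefore extends to an embedding of $L$ in $k_F((\tau))$, and {\em
the order in $\tau$ of an element of $L$ is the exponent of $F$ in its
factorisation}. Zeros, poles and residues at $F$ refer to this
expansion.

If $u_n$ has a simple pole at $F$, then (\ref{hyp}) and (\ref{rec})
show that
\begin{equation}
\label{step}
u_{n-1}=\frac r\tau+O(1)\quad\Longrightarrow\quad
u_{n+1}=\frac{\lambda r+1}{\tau}+O(1),
\end{equation}
the value $r=0$ being allowed.

\medskip\noindent{\bf Ordinary primes}: For $n\geq1$, the elements
$u_{n-1},u_n,x_3$ and their derivatives are algebraically independent
and generate $L$. This is clear for $n=1$, and persists because
(\ref{rec}) is an invertible affine change of the variable $u_{n-1}$.
Let $A_n$ be the polynomial ring which they generate. We say that $F$
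is {\em ordinary at time $n$} if $\mathcal O_F$ is the localisation of
$A_n$ at the ideal $(\pi)$, for some irreducible $\pi\in A_n$.

Since $A_1[1/x_3]=\mathcal R[1/x_3]$, every prime other than $x_3$ is
ordinary at time $1$. Write $\Lambda=P/Q$ in lowest terms, and
$\Delta_n=u_nP(u_n)Q(u_n)$. Equation (\ref{rec}) and its derivatives
give
\begin{equation*}
A_n[1/\Delta_n]=A_{n+1}[1/\Delta_n].
\end{equation*}
Hence a prime which is ordinary at time $n$ remains so at time $n+1$,
unless $\Delta_n$ vanishes at it. In that case $\pi=u_n-c$, where $c$
is $0$, a pole of $\Lambda$, or a zero of $\Lambda$. These three
possibilities exclude each other. The zero of $u_n-c$ is then simple,
and the classes in $k_F$ of all the variables of $A_n$ other than $u_n$
are algebraically independent over $\mathbb C$.

\medskip\noindent{\bf Lemma 1}: {\em Let $F$ be ordinary at time $m$,
with $\pi=u_m$. For $0\leq k\leq K$, the iterate $u_{m+k}$ has a simple
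zero at $F$ if $k\in S$, and a simple pole otherwise. If $K$ is finite,
$F$ is ordinary at time $m+K+1$.}

\medskip\noindent{\bf Proof}: Call elements of $k_F$ {\em free} if they
are algebraically independent over the field generated by the classes
of $x_3,x_3',\dots$ We claim that for $-1\leq k\leq K+1$
\begin{equation*}
u_{m+k}=\frac{r_k}{\tau}+\sum_{j\geq0}c_{k,j}\,\tau^j ,
\end{equation*}
with $r_k$ given by (\ref{res}), and that for $0\leq k\leq K$ the
following holds.
\begin{itemize}
\item[(a)] If $r_k=0$, then $c_{k,0}=0$, and the $c_{k,j}$ ($j\geq1$)
together with the $c_{k+1,j}$ ($j\geq0$) are free.
\item[(b)] If $r_k\neq0$, then
$c_{k+1,0}=r_{k+1}\,(a-c_{k,0}/r_k)$, and the $c_{k,j}$ ($j\geq0$)
together with the $c_{k+1,j}$ ($j\geq1$) are free.
\end{itemize}
The form of $u_{m-1}$ and $u_m$ is given by the hypothesis. We proceed
by induction on $k$, obtaining the form of $u_{m+k+1}$ at step $k$.

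Suppose first that $r_k=0$. Then $c_{k,0}=0$, and the $c_{k-1,j}$
($j\geq0$) together with the $c_{k,j}$ ($j\geq1$) are free. For $k=0$
this is the hypothesis. For $1\leq k\leq K$ we have $r_{k-1}\neq0$, and
it is statement (b) at step $k-1$. In particular $c_{k,1}\neq0$, so the
zero of $u_{m+k}$ is simple. Thus
\begin{equation*}
\Lambda(u_{m+k})=\nu+O(\tau),\qquad
-\frac{u_{m+k}'}{u_{m+k}}=-\frac1\tau+O(1),
\end{equation*}
and $u_{m+k+1}$ has at most a simple pole, with residue
$\nu r_{k-1}-1=r_{k+1}$. For $j\geq0$, the difference
$c_{k+1,j}-\nu\,c_{k-1,j}$ is a rational function of the coefficients
of $u_{m+k}$ and of the $c_{k-1,i}$ with $i<j$. This change of
variables is triangular and invertible, which proves (a).

Suppose now that $r_k\neq0$, and put $\gamma=a-c_{k,0}/r_k$. Then
$c_{k-1,0}=r_{k-1}\gamma$, and the $c_{k-1,j}$ ($j\geq1$) together with
the $c_{k,j}$ ($j\geq0$) are free. If $r_{k-1}=0$, this is (a) at step
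$k-1$. Otherwise it follows from (b) at step $k-1$, whose relation can
be solved for $c_{k-1,0}$. By (\ref{hyp}),
\begin{equation*}
\Lambda(u_{m+k})=\lambda+O(\tau^2),\qquad
a-\frac{u_{m+k}'}{u_{m+k}}=\frac1\tau+\gamma+O(\tau).
\end{equation*}
Since $u_{m+k-1}=r_{k-1}(1/\tau+\gamma)+O(\tau)$, we get
\begin{equation*}
u_{m+k+1}=(\lambda r_{k-1}+1)\Big(\frac1\tau+\gamma\Big)+O(\tau).
\end{equation*}
This gives the residue $r_{k+1}$ and the relation in (b). For $j\geq1$,
the difference $c_{k+1,j}-\lambda\,c_{k-1,j}$ is a rational function of
the coefficients of $u_{m+k}$ and of the $c_{k-1,i}$ with $1\leq i<j$.
Freeness follows as before, and the claim is proved.

Finally let $K$ be finite, and $n=m+K+1$. As $r_K=r_{K+1}=0$, we have
$A_n\subset\mathcal O_F$. By (a), the map $A_n\to k_F$ kills $u_{n-1}$
and sends all the other variables to algebraically independent
elements. Its kernel is therefore $(u_{n-1})$. So $\mathcal O_F$
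dominates the localisation of $A_n$ at $(u_{n-1})$. The latter is a
discrete valuation ring with field of fractions $L$, and the two rings
coincide. \hfill$\square$

\medskip\noindent{\bf Lemma 2}: {\em
\begin{itemize}
\item[(i)] Every $u_n$, $n\geq0$, has a simple pole at $x_3$.
\item[(ii)] Let $F$ be ordinary at time $m$, with $\pi=u_m-\alpha$ and
$\alpha$ a pole of $\Lambda$. Then every $u_n$, $n>m$, has a simple
pole at $F$.
\item[(iii)] Let $F$ be ordinary at time $m$, with $\pi=u_m-\beta$ and
$\beta$ a zero of $\Lambda$. Then every $u_n$, $n>m$, lies in
$\mathcal O_F$, and its class in $k_F$ is not in $\mathbb C$.
\end{itemize}}

\noindent{\bf Proof}: (i) The residues of $u_0$ and $u_1$ are the
classes of $x_2/x_3'$ and $x_1/x_3'$, which are not in $\mathbb C$.
This property is preserved by (\ref{step}), so no residue ever
vanishes.

(ii) As $\alpha\neq0$, the term $u_m'/u_m$ is regular at $F$. So
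$u_{m+1}$ has a simple pole, whose residue is a non-zero multiple of
the class of $u_{m-1}/u_m'$ and is not in $\mathbb C$. By (\ref{step}),
the residues of $u_{m+3},u_{m+5},\dots$ are not in $\mathbb C$ either,
and the residue of $u_{m+2j}$ is $1+\lambda+\dots+\lambda^{j-1}$. This
sum is non-zero by our assumption on $\lambda$ for $d>0$.

(iii) Let $B_k\subset\mathcal O_F$ be the localisation at
$(u_m-\beta)$ of the ring of polynomials in $u_{m-1}$, all its
derivatives, and $u_m,\dots,u_m^{(k)}$. The derivative maps $B_k$ into
$B_{k+1}$. We show that for $k\geq1$
\begin{equation*}
u_{m+k}=e_k\,u_m^{(k)}+f_k,\qquad e_k,f_k\in B_{k-1},\quad
e_k\text{ a unit}.
\end{equation*}
For $k=1$ this is (\ref{rec}), with $e_1=-1/u_m$. If it holds for $k$,
the class of $u_{m+k}$ is transcendental over the residue field of
$B_{k-1}$, and in particular over $\mathbb C$. Then $u_{m+k}$ and
$Q(u_{m+k})$ are units of $B_k$, and (\ref{rec}) gives the statement
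for $k+1$, with $e_{k+1}=-e_k/u_{m+k}$. \hfill$\square$

\medskip\noindent{\bf Counting}: At each time we label the primes other
than $x_3$ as {\em idle} or {\em busy}. All are idle at time $1$. Let
$F$ be idle at time $m$.
\begin{itemize}
\item If $\Delta_m$ does not vanish at $F$, it is idle at time $m+1$.
\item If $u_m$ vanishes at $F$, it is busy at the times $m+k$ with
$1\leq k\leq K$. When $K$ is finite, it is idle again at time $m+K+1$.
\item If $P(u_m)Q(u_m)$ vanishes at $F$, it is busy at all later times.
\end{itemize}
By induction and Lemma 1, idle primes are ordinary. The two lemmas thus
describe every prime at every time. Among the primes idle at time $m$,
let $Z_m$ be the total weight of those at which $u_m$ vanishes, and
$Y_m$ the total weight of those at which $Q(u_m)$ vanishes. Put
$Z_m=Y_m=0$ for $m\leq0$, and let $n\geq1$.

The zeros of $u_n$ are simple, and are either idle or given by Lemma 1.
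The zeros of $u_n-\alpha$, for each of the $d$ poles $\alpha$ of
$\Lambda$, are all idle and simple. The numerators of $u_n$ and
$u_n-\alpha$ have weight $D_n$. Hence
\begin{equation}
\label{count1}
D_n=\sum_{k\in S}Z_{n-k},\qquad Y_n=d\,D_n .
\end{equation}

Next, $w_{n-1}$ is the weight of the least common denominator of
$u_{n-1}$ and $u_n$. All poles being simple, this is the total weight
of the primes at which one of the two has a pole. These are $x_3$, and
the primes which are busy at time $n$ through Lemma 1 or Lemma 2 (ii).
Here we use the fact that $S$ contains no two consecutive integers.
Therefore
\begin{equation}
\label{count2}
w_{n-1}=1+\sum_{m<n}Y_m+\sum_{k=1}^{K}Z_{n-k}.
\end{equation}
The same primes split into the poles of $u_n$, of total weight $D_n$,
and the busy zeros of $u_n$, of total weight $D_n-Z_n$. This gives
\begin{equation}
\label{count3}
w_{n-1}=2D_n-Z_n .
\end{equation}
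With $Z(s)=\sum_{n\geq1}Z_ns^{n-1}$, relations
(\ref{count1})--(\ref{count3}) become
\begin{equation*}
(1-s)\,g=1+\big(d\,s\,E+s-s^{K+1}\big)\,Z,\qquad g=(2E-1)\,Z .
\end{equation*}
Eliminating $Z$ yields (\ref{main}). \hfill$\square$

\section{Constant deformations}
\label{secconst}

To use Theorem 1 we need the zeros of the sequence (\ref{res}). Write
\begin{equation*}
[i]=1+\lambda+\dots+\lambda^{i-1},\qquad [0]=0,
\end{equation*}
and suppose for the moment that $\lambda$ is not a root of unity other
than $1$. Then $[i]\neq0$ for $i\geq1$. Let $k\in S$, with
$r_{k-1}=[j]$. Up to the next zero,
\begin{equation*}
r_{k+2i}=[i],\qquad r_{k+2i+1}=\lambda^i\big(\nu\,[j]-1\big)+[i].
\end{equation*}
The next zero can only come from the second subsequence. If it occurs
at $k+2i+1$, it is preceded by $[i]$, and the same description applies
again.

The elements $0=k_0<k_1<\dots$ of $S$ are thus obtained as follows.
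Start from $j_0=0$, and look for an integer $j_{l+1}\geq0$ such that
\begin{equation}
\label{jmap}
\lambda^{-j_{l+1}}\,[j_{l+1}]=1-\nu\,[j_l].
\end{equation}
There is at most one, as the sums
$\lambda^{-i}[i]=\lambda^{-1}+\dots+\lambda^{-i}$ are distinct. If
there is none, $S$ ends at $k_l$ and $K=\infty$. If $j_{l+1}=0$, then
$S$ ends at $k_l=K$. Otherwise
\begin{equation}
\label{kmap}
k_{l+1}=k_l+2j_{l+1}+1 .
\end{equation}

In particular $j_1$ exists only if $\lambda$ is a root of one of the
polynomials
\begin{equation*}
p_j(x)=x^j-x^{j-1}-\dots-x-1,\qquad j\geq1,
\end{equation*}
and then $j_1=j$. These polynomials are irreducible over
$\mathbb Q$~\cite{Br51}. For $j\geq2$ we have $p_j(1)<0$, so $p_j$ has
a real root greater than $1$, and none of its roots is a root of unity.
Since $S$ and $K$ do not change when an automorphism of $\mathbb C$ is
applied to $\lambda$ and $\nu$, we may always assume that a root
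$\lambda$ of $p_j$, $j\geq2$, is this real one.

\medskip\noindent{\bf Theorem 2}: {\em For equation (\ref{const}), with
$b\lambda\neq0$,
\begin{equation*}
g(s)=\begin{cases}
\dfrac{1+2s^3}{(1+s)(1-s)^3}&\text{if }\lambda=1,\\[3ex]
\dfrac{1+s^{2N}}{1-2s+s^{2N}}
 &\text{if $\lambda$ is a root of unity of order }N\geq2,\\[3ex]
\dfrac{1+2s^{2j+1}}{1-2s+2s^{2j+1}-2s^{2j+2}}
 &\text{if }p_j(\lambda)=0,\ j\geq2,\\[3ex]
\dfrac1{1-2s}&\text{otherwise.}
\end{cases}
\end{equation*}
The entropy vanishes only for $\lambda=1$.}

\medskip\noindent{\bf Proof}: We apply (\ref{main}) with $d=0$ and
$\nu=\lambda$. For $\lambda=1$, (\ref{jmap}) gives $j_1=1$ and $j_2=0$,
so $E=1+s^3$ and $K=3$. In the last case $j_1$ does not exist, so $E=1$
and $K=\infty$. In the third case we may take $\lambda>1$. Then
$1-\lambda[j_1]<0$ and $j_2$ does not exist, so $E=1+s^{2j+1}$ and
$K=\infty$.

Now let $\lambda$ have order $N\geq2$. As long as the terms of odd
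index are non-zero, we have $r_{2i}=[i]$, which vanishes exactly when
$N$ divides $i$. In terms of $\xi_k=1-(1-\lambda)r_k$, the recurrence
(\ref{res}) reads $\xi_{k+1}=\lambda\xi_{k-1}$ if $r_k\neq0$, and
$\xi_{k+1}=\lambda\xi_{k-1}+2(1-\lambda)$ if $r_k=0$. Starting from
$\xi_{-1}=1$, we get for $q\geq0$ and $0\leq i<N$
\begin{equation*}
\xi_{2(qN+i)+1}=\lambda^{i}\,\big(2q+2-(2q+1)\lambda\big).
\end{equation*}
This has modulus greater than $1$, because $|\lambda|=1$ and
$\lambda\neq1$. So no term $r_k$ of positive odd index vanishes, and
$E=1/(1-s^{2N})$, $K=\infty$.

In the last three cases the denominator has a zero in $(0,1)$, where
the numerator is positive. The entropy is then positive.
\hfill$\square$

\medskip\noindent{\bf Remark}: The cases $\lambda=1$, $\lambda=-1$ and
generic $\lambda$ agree with~\cite{Vi14}. The statement made there that
no drop occurs for $\lambda\neq\pm1$ has to be amended. The successive
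images of the surface $x_1=0$ are the points $[r_k,r_{k-1},0]$, and the
fifth one is $[1+\lambda-\lambda^2,\,1+\lambda,\,0]$. When $\lambda$ is
the golden ratio its first coordinate vanishes, and $w_6=62$ instead of
$64$.

\medskip\noindent{\bf Remark}: In the third case $\delta$ is a root of
$x^{2j+2}-2x^{2j+1}+2x-2$, which is irreducible by Eisenstein's
criterion. The product of the moduli of the roots is $2$, and
$\delta<2$ since this polynomial is positive for $x\geq2$. So another
conjugate lies outside the unit circle. Equation (\ref{const}) already
has entropies which no birational map of the plane can have.

\section{Departing from algebraicity}

We use two known results, valid for every algebraic number $z$ with
$0<|z|<1$.
\begin{itemize}
\item The number $\theta(z)$ is transcendental. This was deduced from
Nesterenko's theorem~\cite{Ne96} by Bertrand~\cite{Be97} and by
Duverney, Nishioka, Nishioka and Shiokawa~\cite{DNNS96}.
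\item If the positive integers $n_l$ satisfy
$\liminf n_{l+1}/n_l>1$, then $\sum_l z^{n_l}$ is transcendental. This
is a theorem of Corvaja and Zannier~\cite{CoZa02}.
\end{itemize}

\noindent{\bf Theorem 3}: {\em Consider equation (\ref{family}).
\begin{itemize}
\item[(i)] If $\lambda=1$ and $\nu$ is a negative integer, then
$\delta$ is transcendental. The function $g$ is meromorphic in the unit
disc and has the unit circle as a natural boundary. The weights satisfy
no linear recurrence with constant or polynomial coefficients.
\item[(ii)] In all other cases $g$ is rational and $\delta$ is an
algebraic integer.
\item[(iii)] The entropy vanishes if and only if $\Lambda=1$.
\end{itemize}}

\noindent{\bf Proof}: (i) Put $\mu=-\nu$. The function $\Lambda$ is not
constant, so $d\geq2$ by (\ref{hyp}). Relation (\ref{jmap}) becomes
$j_{l+1}=1+\mu j_l$, which always has a positive solution. Hence
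$K=\infty$, and by (\ref{kmap})
\begin{equation*}
j_l=1+\mu+\dots+\mu^{l-1},\qquad k_l=l+2\,(j_1+\dots+j_l).
\end{equation*}
For $\mu=1$ we get $k_l=(l+1)^2-1$, that is to say
\begin{equation}
\label{Etheta}
E(s)=\frac{\theta(s)-1}{2s}.
\end{equation}
For $\mu\geq2$ we get $k_{l+1}/k_l\to\mu$. By the two results above,
$E$ takes transcendental values at all algebraic points of $(0,1)$, for
every $\mu\geq1$.

By Theorem 1, $g=(2E-1)/\Phi$, where
\begin{equation*}
\Phi(s)=\big(2-(d+2)s\big)\,E(s)-1
\end{equation*}
is holomorphic in the unit disc. We have $\Phi(0)=1$ and
$\Phi(2/(d+2))=-1$, so $\Phi$ has a zero in $(0,1/2)$. As $2E-1\geq1$
on $[0,1)$, every zero of $\Phi$ in this interval is a pole of $g$. The
coefficients of $g$ are positive, so by Pringsheim's theorem its radius
of convergence $\rho=1/\delta$ is a singular point. It is therefore the
smallest positive zero of $\Phi$, and
\begin{equation}
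\label{rho}
E(\rho)=\frac1{2-(d+2)\rho},\qquad 0<\rho<\frac12 .
\end{equation}
If $\rho$ were algebraic, $E(\rho)$ would be algebraic too, which is
impossible. So $\delta$ is transcendental.

Since $k_l/l\to\infty$, Fabry's gap theorem shows that $E$ has the unit
circle as a natural boundary. The same holds for $g$, because
\begin{equation*}
E=\frac{g-1}{\big(2-(d+2)s\big)\,g-2}.
\end{equation*}
A linear recurrence with polynomial coefficients would give a linear
differential equation for $g$ with rational coefficients, and $g$ could
then be continued through all but finitely many points of the circle.

(ii) For $d=0$, the rationality of $E$ was seen in the proof of
Theorem~2. Let $d>0$. If $\lambda=1$, then $j_1=1$ and $j_2=1-\nu$. As
$\nu\neq0$, this is a positive integer only in case (i). Otherwise
$E=1+s^3$.

If $\lambda\neq1$, either $j_1$ does not exist and $E=1$, or we may
assume that $\lambda$ is real and greater than $1$. The left-hand side
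of (\ref{jmap}) then lies between $0$ and $1/(\lambda-1)$. Whenever
$j_{l+1}$ exists we thus have
\begin{equation*}
|\nu|\,[j_l]\leq1+\frac1{\lambda-1},
\end{equation*}
which bounds $j_l$. Each $j_l$ determines the next one, so the sequence
is finite or eventually periodic.

In all these cases $E$ is a polynomial with integer coefficients, or
such a polynomial divided by some $1-s^p$, and $E(0)=1$. By
(\ref{main}), $g$ is a quotient of polynomials with integer
coefficients, with a denominator equal to $1$ at $s=0$. By Pringsheim's
theorem $1/\delta$ is a root of this denominator, so $\delta$ is an
algebraic integer.

(iii) For $d=0$ this is Theorem 2. For $d>0$, Lemma 2 and
(\ref{count1}) give $D_n\geq1+d\,(D_1+\dots+D_{n-1})$. Hence
$w_{n-1}\geq D_n\geq(d+1)^{n-1}$, and $\epsilon>0$. \hfill$\square$

\medskip
Substituting (\ref{Etheta}) in (\ref{main}) and (\ref{rho}), with
$d=2$, proves (\ref{gtheta}) and (\ref{deltatheta}).

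\medskip\noindent{\bf Remark}: Consider the one-parameter family
\begin{equation*}
\Lambda(u)=\frac{u^2-\mu}{u^2+1},\qquad\mu\neq0 .
\end{equation*}
The value $\mu=-1$ gives the delay Painlev\'e equation. If $\mu$ is
neither $-1$ nor a positive integer, then $E=1+s^3$, $K=\infty$, and
\begin{equation}
\label{fit}
g(s)=\frac{1+2s^3}{1-4s+2s^3-4s^4}.
\end{equation}
If $\mu$ is a positive integer, then $E=1+s^3+s^{2\mu+6}+\cdots$, and
$g$ differs from (\ref{fit}) by $-4s^{2\mu+7}+\cdots$. The first
$2\mu+7$ weights are fitted exactly by (\ref{fit}), although $\delta$
is transcendental. No fixed number of weights determines the entropy in
this family of maps of weight four.

\section{Unfolding}

The folding operation of~\cite{Vi14} turns a semi-discrete equation
into a differential-delay equation with the same weights. We may read
it backwards. The proofs above only use the recurrence (\ref{rec}), so
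Theorems 1 to 3 hold as they stand for the lattice equations
\begin{equation*}
b\,\dot u_n=u_n\,\big(a-u_{n+1}+\Lambda(u_n)\,u_{n-1}\big),
\end{equation*}
with the entropy of~\cite{DeVi12}. For $a=0$ and $\Lambda=1$ this is
the Volterra lattice. Its deformation
\begin{equation*}
\dot u_n=u_n\left(\frac{u_n^2-1}{u_n^2+1}\;u_{n-1}-u_{n+1}\right)
\end{equation*}
is an autonomous evolution equation with nearest neighbour
interactions, and its growth rate is the transcendental number defined
by (\ref{deltatheta}).

\section{Conclusion}

The algebraicity of $e^\epsilon$, which is a theorem for birational
recurrences of order two, is lost once a derivative is allowed. The
logarithmic derivative adds $\pm1$ to a residue at each step, and the
residues then act as counters. A singularity pattern can keep returning
to zero at ever longer intervals, and no linear recurrence accounts for
the resulting drops of the weights. The entropy still does its job as a
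test of integrability, since within (\ref{family}) it vanishes for the
delay Painlev\'e equation alone. For general rational $\Lambda$,
outside the assumptions of Section~1, other patterns appear and the
entropy remains to be determined.

\end{document}
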